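\documentclass{amsart}
\title[Which AGD flows can be discretized]{On continuous limits of pentagram-type maps: which AGD flows can be discretized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\e{\epsilon}
\def\ee{{\bf e}}
\def\mm{\mathfrak m}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{abstract}
Mar\'i Beffa conjectured that, for $2\le k\le m$, the $k$-AGD flow in $\RP^m$ is the continuous limit of a map that intersects one $(k-1)$-dimensional subspace and $k-1$ hyperplanes, all spanned by vertices of a polygon. We decide every case: the conjecture is true if and only if $k\le 3$, or $k=4$ and $m\ge5$. If subspaces of arbitrary dimensions are allowed, we prove that there is still no discretization when $m\le 2k-4$, but that there is one for every $k$ as soon as $m$ is large enough.
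\end{abstract}
\maketitle

\section{Introduction}

The pentagram map, introduced by Schwartz in \cite{S}, sends a planar polygon to the polygon cut out by its shortest diagonals. Ovsienko, Schwartz and Tabachnikov \cite{OST} proved that it is completely integrable, and that it tends to the Boussinesq equation when the polygon tends to a curve.

That equation is the case $k=m=2$ of the Adler--Gel'fand--Dickey (AGD) flows. A nondegenerate curve in $\RP^m$ has a lift $\Gamma$ annihilated by an operator
\begin{equation}\label{L}
L=D^n+u_2D^{n-2}+\dots+u_n,\qquad n=m+1 .
\end{equation}
For $2\le k\le m$, the $k$-AGD flow, also called the $(k,n)$-KdV equation, is the flow with Hamiltonian $\int \mathrm{res}(L^{k/n})\,dx$. After a constant rescaling of time it reads $L_t=[Q_k,L]$, where $Q_k=(L^{k/n})_+$ (see \cite{A,DS}). Its projective realization is the curve evolution $\Gamma_t=Q_k\Gamma$.

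In \cite{MB1} Mar\'i Beffa asked which of these realizations are limits of maps defined by intersecting subspaces spanned by vertices. She treated $k=2$ in all dimensions and $k=3$ in dimensions $3$ and $4$, where the choice of vertices is already a Diophantine problem. She conjectured that one $(k-1)$-dimensional subspace and $k-1$ hyperplanes suffice for every $k$ and $m$.

Many integrable generalizations of the pentagram map have been found since then, among them the short-diagonal, dented and long-diagonal maps (\cite{KS1,MB2,KS2,I,IK}). The continuous limit of each of these is the flow with $k=2$. The work closest to ours is that of Nackan and Speciel \cite{NS}. They introduced the general class of $\chi$-pentagram maps that we use below and found new maps for $k=m=3$. They also gave a heuristic count of degrees of freedom suggesting that some flows cannot be obtained. To our knowledge no case of the conjecture had been disproved, and no flow with $k\ge4$ had been obtained as such a limit.

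In this paper we settle the conjecture. Section 2 collects the formulas we need for projective curves. Section 3 defines the maps and finds a family of them, indexed by trees, for which the intersection can be written explicitly. Section 4 uses this family to construct discretizations, and Section 5 contains the obstructions.

Our main result, Theorem \ref{main}, says that \emph{the conjecture holds if and only if $k\le3$, or $k=4$ and $m\ge5$}. In the positive cases the vertices are given by explicit formulas (Theorem \ref{low}). The negative cases come from Theorem \ref{obstruction}, which applies to subspaces of any dimensions: a discretization can exist only if $m\ge 2k-3$, and for $k\ge5$ each of its subspaces must have dimension at least $k$. In particular the flow with $k=m$ is not the limit of any $\chi$-pentagram map when $m\ge4$, which proves the prediction of \cite{NS}. In the other direction, Theorem \ref{universal} shows that \emph{for every $k$ and all sufficiently large $m$ the $k$-AGD flow does have a discretization}. It has the conjectured shape, with $k$ replaced by a larger number $K=K(k)$.

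We make no claim about the integrability of the maps themselves. For $k\ge5$ we do not know the least dimension in which a discretization exists.

\section{Projective curves and the AGD flows}

Throughout the paper $2\le k\le m$, $n=m+1$, $d=n-k$ and $D=d/dx$.

\subsection{The flows and their linear terms}

A \emph{curve} is a smooth map $\gamma$ from an interval to $\RP^m$ whose lifts $\Gamma$ to $\R^n$ have nowhere vanishing Wronskian. Each lift is annihilated by a unique monic operator $L$ of order $n$. Replacing $\Gamma$ by $f\Gamma$ conjugates $L$ and $Q_k=(L^{k/n})_+$ by $f$. Hence the evolution of $\gamma$ given by $\Gamma_t=Q_k\Gamma$ can be computed from any lift.

Until Section 5 we use a lift with constant Wronskian, so that $L$ has the form (\ref{L}). The $u_a$ are the Wilczynski invariants. We give $u_a^{(b)}$ the \emph{weight} $a+b$, and then the coefficient of $D^j$ in $Q_k$ has weight $k-j$. All our statements are local. Every germ extends to a curve with periodic invariants, so it makes no difference whether curves are required to have a monodromy.

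Define numbers $g_b$ by
\[
g(\zeta)=\frac{\zeta^k-1}{\zeta^n-1}=\sum_{b\ge0}g_b(\zeta-1)^b .
\]
The first ones are
\begin{equation}\label{g}
g_0=\frac kn,\qquad \frac{g_1}{g_0}=-\frac d2,\qquad \frac{g_2}{g_0}=\frac{d(d+3-k)}{12},\qquad \frac{g_3}{g_0}=\frac{d(d+2)(k-2)}{24}.
\end{equation}

\begin{lemma}\label{variation}
At $L=D^n$, a variation $\dot L=f(x)D^i$ with $0\le i\le m$ produces the variation $\sum_{b\ge0} g_bf^{(b)}D^{k-n+i-b}$ of $L^{k/n}$.
\end{lemma}

\begin{proof}
If $F=L^{1/n}$, the variation of $F^j$ is $\sum_{a+b=j-1}D^a\dot FD^b$. On symbols, multiplication by $D$ is $\xi+\partial_x$ on the left and $\xi$ on the right. The symbol of this variation is therefore $\xi^{j-1}(1+\zeta+\dots+\zeta^{j-1})\dot F$, with $\zeta=1+\partial_x/\xi$. Now compare $j=k$ with $j=n$.
\end{proof}

Differential polynomials of weight $2$ or $3$ are linear, so the lemma gives
\begin{equation}\label{Qk}
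L^{k/n}=D^k+\frac kn u_2D^{k-2}+\frac kn\Big(u_3-\frac d2u_2'\Big)D^{k-3}+\cdots .
\end{equation}
(For $k=3$, $n=5$, the first arXiv version of \cite{MB1} has $27/5$ in place of $3/5$. We do not rely on the computations made there.)

\subsection{Determinants of nearby points}

Define $\tau$ by
\begin{equation}\label{tau}
\det\big(\Gamma(x+t_1),\dots,\Gamma(x+t_n)\big)=C\,\tau(x;t_1,\dots,t_n)\prod_{i<j}(t_j-t_i),
\end{equation}
where $C$ is the Wronskian divided by $\prod_{j\le m}j!$. Passing to divided differences shows that $\tau$ is smooth and symmetric in the $t_i$, and that
\begin{equation}\label{diagonal}
\tau(x;t,\dots,t)=1 .
\end{equation}
Let $\tau_w$ be the term of degree $w$ in its Taylor series at $t=0$. For $w\le n$ it is, in a unique way, a polynomial in the power sums $p_j=\sum_i t_i^j$, $1\le j\le w$. We write $\mathsf s_\lambda$ for the Schur polynomials.

\begin{lemma}\label{hooks}
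The coefficients of $\tau_w$ are differential polynomials of weight $w$ over $\Q$. If $a+b=w\le n$, the coefficient of the monomial $u_a^{(b)}$ in $\tau_w$ is
\[
H_{a,b}=-\sum_{r=0}^{a-1}(-1)^r\binom{w-1-r}{b}\frac{(m-r)!}{(m-r+w)!}\,\mathsf s_{(w-r,1^r)} .
\]
These symmetric polynomials are linearly independent.
\end{lemma}

\begin{proof}
Let $f_j(t)=t^j+O(t^n)$, $0\le j\le m$, be the solutions of $Lf=0$ in the variable $t$ centered at $x$. Then $\tau=\det(f_j(t_i))/\det(t_i^j)$. Solving in power series shows that the coefficient of $t^{j+w}$ in $f_j$ has weight $w$, which gives the first claim.

The coefficient of $u_a^{(b)}$ in $f_j$ is minus the $n$-fold integral of $\frac{t^b}{b!}D^{n-a}t^j$. It vanishes unless $j=m-r$ with $r<a$, and in that case it equals $-\binom{w-1-r}{b}\frac{j!}{(j+w)!}t^{j+w}$. Replacing the exponent $m-r$ by $m-r+w$ multiplies $\det(t_i^j)$ by $(-1)^r\mathsf s_{(w-r,1^r)}$. This proves the formula. For fixed $w$ it is triangular in $a$ and $r$, with a nonzero term at $r=a-1$, so the $H_{a,b}$ are independent.
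\end{proof}

In particular $\tau_0=1$, $\tau_1=0$ and
\begin{equation}\label{tau23}
\begin{split}
\tau_2&=-\frac{np_2-p_1^2}{n(n^2-1)}\,u_2,\\
\tau_3&=-\frac{n^2p_3-3np_1p_2+2p_1^3}{n(n^2-1)(n^2-4)}\,u_3-\frac{np_3+(n-1)p_1p_2-p_1^3}{n(n^2-1)(n+2)}\,u_2' .
\end{split}
\end{equation}
We will write $[s]=(s,s^2,\dots,s^k)$, and $p(X)=(p_1(X),\dots,p_k(X))=\sum_{s\in X}[s]$ for a finite set $X$.

\section{Pentagram-type maps}

A \emph{pattern} is a list $\chi=(S_1,\dots,S_l)$ of finite subsets of $\R$ with $2\le |S_i|\le m$ and $\sum_i(n-|S_i|)=m$. An integer pattern defines a map on generic polygons $(x_j)$ in $\RP^m$ by
\[
T(x_j)=\bigcap_i\,\langle x_{j+s}:s\in S_i\rangle .
\]
For any pattern and any curve we put, following \cite{MB1,NS},
\[
\gamma_\e(x)=\bigcap_i\,\langle\gamma(x+\e s):s\in S_i\rangle .
\]
We say that $\gamma_\e(x)$ is \emph{defined} if the $i$th subspace has dimension $|S_i|-1$ for each $i$ and the intersection is a single point.

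\begin{definition}\label{def}
Let $Q=\sum_{j=0}^k q_jD^j$, where $q_j$ has weight $k-j$. A pattern \emph{discretizes} $\Gamma_t=Q\Gamma$ if there is a constant $c\ne0$ such that, for every curve and every $x$, the point $\gamma_\e(x)$ is defined for small $\e>0$ and has a lift
\[
\Gamma_\e=\Gamma+c\,\e^kQ\Gamma+o(\e^k).
\]
When $Q=Q_k$ we say that it discretizes the $k$-AGD flow.
\end{definition}

The coefficient $q_0$ is irrelevant, since it can be changed by rescaling $\Gamma_\e$. Multiplying a pattern by a positive number only changes $c$, so a rational pattern is as good as an integer one. In our constructions $\Gamma_\e$ will be smooth in $(x,\e)$. Its expansion can then be differentiated, and for $Q=Q_k$ it follows that the operator (\ref{L}) of $\gamma_\e$ is $L+c\,\e^k[Q_k,L]+O(\e^{k+1})$.

The intersection is easy to compute when each hyperplane contains all but two of the points that span the remaining subspace. Let $S\subset\Q$ have $K$ elements, $2\le K\le m$, and consider a tree with vertex set $S$ and root $s_0$. For each edge $e=\{s,s'\}$ choose a set $X_e\subset\Q\setminus S$ with $m-K+2$ elements, and let
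\[
S_e=(S\setminus e)\cup X_e .
\]
The sets $S$ and $S_e$ form a pattern, which we call a \emph{tree pattern}. It consists of one $(K-1)$-dimensional subspace and $K-1$ hyperplanes. Put $P(t)=\prod_{s\in S}(t-s)$.

\begin{proposition}\label{tree}
Suppose that the nonzero numbers $a_s$, $s\in S$, satisfy
\begin{equation}\label{edge}
\frac{a_sP'(s)}{a_{s'}P'(s')}=\prod_{y\in X_e}\frac{s'-y}{s-y}
\end{equation}
for each edge $e=\{s,s'\}$. Define functions $G_s(x,\e)$ by
\begin{equation}\label{G}
G_{s_0}=1,\qquad \frac{G_{s'}}{G_s}=\frac{\tau\big(x;\e(S_e\cup\{s\})\big)}{\tau\big(x;\e(S_e\cup\{s'\})\big)} .
\end{equation}
Then $\gamma_\e(x)$ is defined for small $\e\neq0$, and it has the lift
\begin{equation}\label{lift}
\sum_{s\in S}a_sG_s\,\Gamma(x+\e s)=\sum_{j=0}^k\frac{\e^j}{j!}\Big(\sum_{s\in S}a_ss^jG_s\Big)\Gamma^{(j)}+O(\e^{k+1}).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{tau}) the subspaces have the right dimensions for small $\e\ne0$. Let $P_e(t)=\prod_{y\in S_e}(t-y)$. Again by (\ref{tau}), a vector $\sum c_s\Gamma(x+\e s)$ lies over the hyperplane of $S_e$ if and only if
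\[
c_sP_e(s)\,\tau\big(x;\e(S_e\cup\{s\})\big)+c_{s'}P_e(s')\,\tau\big(x;\e(S_e\cup\{s'\})\big)=0 .
\]
Both coefficients are nonzero. Since the graph is a tree, these equations determine $(c_s)$ up to a factor. We have $P_e(s)=\frac{P'(s)}{s-s'}\prod_{y\in X_e}(s-y)$, and likewise with $s$ and $s'$ exchanged. Therefore $c_s=a_sG_s$ is a solution.
\end{proof}

\section{Discretizations of AGD flows}

\subsection{The flows of orders two, three and four}

Here the tree is a star with $k$ vertices, so the pattern is of the conjectured type. Let
\[
N=\frac{m(m+3-k)}{2(k-1)} .
\]
Thus $N=m^2/4$ for $k=3$, and $N=m(m-1)/6$ for $k=4$.

\begin{proposition}\label{star}
Let $k\le4$. Let $0,z,h_1,\dots,h_{k-1}$ be distinct rationals, and let $X_1,\dots,X_{k-1}$ be sets of $m-k+2$ rationals, each disjoint from $\{0,h_1,\dots,h_{k-1}\}$. Assume that for all $i$
\begin{enumerate}
\item[(a)] $\prod_{y\in X_i}(1-h_i/y)=1-h_i/z$;
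\item[(b)] $p_j(X_i)=(1-N)h_i^j+\pi_j(h_i)$ for $1\le j\le k-2$, where $\pi_j$ is a polynomial of degree less than $j$ that does not depend on $i$.
\end{enumerate}
Consider the star with root $s_0=-z$ and leaves $s_i=h_i-z$, with the set $X_i-z$ on its $i$th edge. Its tree pattern discretizes the $k$-AGD flow.
\end{proposition}

\begin{proof}
Let $a_s=-P(0)/(sP'(s))$. For these numbers (\ref{edge}) is exactly (a). They are the Lagrange weights for evaluation at $0$, and so
\begin{equation}\label{lagrange}
\sum a_s=1,\qquad \sum a_ss^l=0\quad(0<l<k),\qquad \sum a_ss^k=-P(0)\ne0 .
\end{equation}

If $e$ is the $i$th edge and $j\le k-2$, then (b) gives $p_j(S_e)=Y_j(s_i)$, where $Y_j(s)=-Ns^j+\cdots$ is a polynomial of degree $j$ that does not depend on $i$. The coefficients of $\e^0$ and $\e^1$ in $G_s$ are $1$ and $0$. For $2\le w\le k-1$ we have $w\le 3$, and the coefficient of $\e^w$ is
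\[
\tau_w\big(Y(s)+[s_0]\big)-\tau_w\big(Y(s)+[s]\big),
\]
with $\tau_w$ written in power sums. Only $Y_1,\dots,Y_{w-1}$ occur here, because $Y_w$ cancels. The formula is also correct for $s=s_0$, where it gives $0$. It is a polynomial in $s$ of degree at most $w$. Its coefficient of $s^w$, which we call $c_w$, is the value of $\tau_w$ when all $p_j=-N$ minus its value when all $p_j=1-N$.

Put $c_0=1$ and $c_1=0$. By (\ref{lagrange}), the lift (\ref{lift}) is a multiple of $\Gamma$ by a scalar $1+O(\e)$, plus
\begin{equation}\label{limit}
-P(0)\,\e^k\sum_{j=1}^k\frac{c_{k-j}}{j!}\,\Gamma^{(j)}+O(\e^{k+1}).
\end{equation}
For $k=3,4$, formula (\ref{tau23}) gives
\[
c_2=\frac{m+2N}{n(n^2-1)}\,u_2=\frac{u_2}{n(k-1)} ,
\]
and for $k=4$ it gives
\[
c_3=\frac{m(m-1)+6mN+6N^2}{n(n^2-1)(n^2-4)}\,u_3+\frac{2m-(2m-3)N-3N^2}{n(n^2-1)(n+2)}\,u_2'
=\frac{u_3}{6n}-\frac{d\,u_2'}{12n}.
\]
Comparing with (\ref{Qk}), we see that the sum in (\ref{limit}) equals $Q_k\Gamma/k!$ modulo $\Gamma$. Rescaling the lift finishes the proof.
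\end{proof}

\begin{theorem}\label{low}
Assume that $k\le 3$, or that $k=4$ and $m\ge5$. Then the $k$-AGD flow in $\RP^m$ is discretized by an integer pattern with one $(k-1)$-dimensional subspace and $k-1$ hyperplanes.
\end{theorem}

\begin{proof}
We solve (a) with telescoping products. If $r_0=0,r_1,\dots,r_M$ are distinct and $y_j=(1-r_{j-1}h)/(r_j-r_{j-1})$, then
\begin{equation}\label{telescope}
\prod_{j=1}^M\Big(1-\frac h{y_j}\Big)=\prod_{j=1}^M\frac{1-r_jh}{1-r_{j-1}h}=1-r_Mh .
\end{equation}
The choice $r_j=1/j$ gives the set
\[
Z_M(h)=\{1\}\cup\{j(h-j+1):2\le j\le M\},
\]
for which the product is $1-h/M$.

\emph{The case $k=2$.} Take $X_1=Z_m(h_1)$ and $z=m$. Condition (b) is empty.

\emph{The case $k=3$.} Put $q=(m+6)/(m+2)$, and use (\ref{telescope}) with $M=m-1$ and $r_j=q^{j-1}$ for $j\ge1$. This gives (a) for
\[
X_i=\{1\}\cup\Big\{\frac{m+2}4\,(q^{2-j}-h_i):2\le j\le m-1\Big\},\qquad z=q^{2-m}.
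\]
The coefficient of $h_i$ in $p_1(X_i)$ is $-(m^2-4)/4=1-N$, which is (b).

\emph{The case $k=4$.} Let $M=m-4\ge1$, and define the positive rationals
\[
\beta=N-1+\sum_{j=2}^Mj,\qquad \eta=\frac12\Big(\beta^2+N-1+\sum_{j=2}^Mj^2\Big),\qquad z=\frac{\eta M}{1+\beta+\eta}.
\]
For rational parameters $\theta_1,\theta_2,\theta_3$ put
\[
h_i=\frac{\eta M}{\theta_i^2+\beta\theta_i+\eta},\qquad X_i=Z_M(h_i)\cup\{\theta_ih_i,\ -(\beta+\theta_i)h_i\}.
\]
The last two elements of $X_i$ have sum $-\beta h_i$ and product $\eta h_i(h_i-M)$. Hence
\[
\prod_{y\in X_i}\Big(1-\frac{h_i}y\Big)=\Big(1-\frac{h_i}M\Big)\Big(1-\frac{(\beta+1)h_i}{\eta(M-h_i)}\Big)=1-\frac{h_i}z .
\]
Also, $p_1(X_i)$ and $p_2(X_i)$ are polynomials in $h_i$ of degrees $1$ and $2$. Their leading coefficients are $\sum_{j=2}^M j-\beta$ and $\sum_{j=2}^M j^2+\beta^2-2\eta$, and both equal $1-N$.

In each case, any two numbers that Proposition \ref{star} requires to be distinct are distinct rational functions of the free parameters ($h_i$ or $\theta_i$). A generic rational choice therefore satisfies all its hypotheses. Finally we clear denominators.
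\end{proof}

For example, take $k=4$, $m=5$ and $(\theta_1,\theta_2,\theta_3)=(-2/3,5/3,7/3)$. After multiplying by $3705$ we obtain the subspace $\{-1995,-1020,-630,3192\}$ and the hyperplanes
\begin{gather*}
\{-10640,-5453,-1020,-630,1710\},\qquad \{-7455,-1020,280,1710,3192\},\\
\{-6545,-630,280,1710,3192\}.
\end{gather*}

\subsection{Flows of any order in high dimension}

Deeper trees put products of many values of $\tau$ at our disposal. This gives enough freedom to obtain any homogeneous evolution with rational coefficients.

\begin{theorem}\label{universal}
For every $k\ge2$ there are integers $K$ and $m_0$ with the following property. Let $m\ge m_0$, and let $Q=\sum_{j=0}^kq_jD^j$, where $q_j$ is a differential polynomial of weight $k-j$ with rational coefficients. Then $\Gamma_t=Q\Gamma$ is discretized in $\RP^m$ by an integer pattern with one $(K-1)$-dimensional subspace and $K-1$ hyperplanes. In particular, this holds for the $k$-AGD flow.
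\end{theorem}

We need an algebraic lemma and an arithmetic one. Let $R$ be the $\Q$-algebra of differential polynomials in the $u_a$, modulo terms of weight greater than $k$, and let $\mm$ be its maximal ideal. It is finite dimensional, and it does not depend on $m\ge k$. For $Y\in\Q^k$ let $\bar\tau(Y)\in 1+\mm$ be the value of $\tau_0+\dots+\tau_k$ at $(p_1,\dots,p_k)=Y$. Put $\ell=2k+1$ and $s_0=0$, and consider
\[
V(s_1,\dots,s_\ell;Y^1,\dots,Y^\ell)=(1,s_\ell,\dots,s_\ell^k)\prod_{i=1}^\ell\frac{\bar\tau(Y^i+[s_{i-1}])}{\bar\tau(Y^i+[s_i])}\in R^{k+1}.
\]
Since $\mm$ is nilpotent, $V$ is a polynomial function of $s_i\in\Q$ and $Y^i\in\Q^k$.

\begin{lemma}\label{span}
The values of $V$ span $R^{k+1}$ over $\Q$.
\end{lemma}

\begin{proof}
Consider the elements
\[
E(s,Y,Y')=\frac{\bar\tau(Y)\,\bar\tau(Y'+[s])}{\bar\tau(Y+[s])\,\bar\tau(Y')}\in1+\mm .
\]
We claim that the $E-1$ span $\mm/\mm^2$. Let $\lambda$ be a linear form on $\mm/\mm^2$ that vanishes on all of them, and let
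\[
F(Y)=\lambda(\bar\tau(Y)-1)=\sum_{a+b\le k}\lambda(u_a^{(b)})H_{a,b}(Y).
\]
Then $F(Y+[s])-F(Y)$ does not depend on $Y$. The gradient of $F$ is thus invariant under translation by $[1],\dots,[k]$, which form a basis of $\Q^k$. Being polynomial, it is constant. As $F(0)=0$, $F$ is linear. By (\ref{diagonal}), $F(n[s])=0$ for all $s$, so $F=0$. Lemma \ref{hooks} now gives $\lambda=0$, as claimed.

It follows that the $E-1$ generate the algebra $R$. Since $\mm^{k+1}=0$ and $E(0,Y,Y')=1$, the products $E_1\cdots E_k$ of such elements span $R$. If we set $s_2=s_4=\dots=s_{2k}=0$, the first $2k$ factors of $V$ give an arbitrary product of this form, and the last factor is a unit independent of it. Hence the span of the values of $V$ contains $(1,s,\dots,s^k)R$ for every $s\in\Q$. These spaces span $R^{k+1}$.
\end{proof}

The arithmetic lemma says that the product in (\ref{edge}) and the power sums of $X_e$ can be prescribed independently. Its proof uses two classical results.

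\emph{Kamke's theorem} (\cite{Ka}; see also \cite[Section 2]{Hu}). For each $k\ge2$ there are positive integers $\sigma,A$ and numbers $i_1>0$ and $0<i_j<J_j$ $(2\le j\le k)$ with the following property. If the integers $z_1,\dots,z_k$ are divisible by $A$ and satisfy $z_1>i_1$ and $i_jz_1^j<z_j<J_jz_1^j$ for $2\le j\le k$, then there are integers $\omega_1,\dots,\omega_\sigma\ge0$ with $\sum_i\omega_i^j=z_j$ for $1\le j\le k$.

\emph{Prouhet's theorem} (see \cite{W}). Any $\sigma^{k+1}$ consecutive integers can be split into $\sigma$ sets of equal size that have the same power sums $p_1,\dots,p_k$.

\begin{lemma}\label{arith}
There is an integer $M_0=M_0(k)$ with the following property. Given $M\ge M_0$, a finite set $S\subset\Q$ and distinct $s,s'\in S$, there is a nonempty open set $O\subset\R^k$ such that, for all $Y\in O\cap\Q^k$ and all $\rho\in\Q\setminus\{0\}$, some set $X\subset\Q\setminus S$ satisfies
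\[
|X|=M,\qquad p(X)=Y,\qquad \prod_{y\in X}\frac{s'-y}{s-y}=\rho .
\]
\end{lemma}

\begin{proof}
Let $M_0=2+3\sigma^{k+1}$. We may assume $M=M_0$: otherwise we fix $M-M_0$ elements of $X$ in advance and add them to $S$. After a rational affine change of variable we may also assume $s=0$ and $s'=1$. The product is then $\rho(X)=\prod_{y\in X}(1-1/y)$.

Let $\Omega=\{0<z_1<1,\ i_jz_1^j<z_j<J_jz_1^j\ (2\le j\le k)\}$, and let $z$ be a rational point of $\Omega$. Apply Kamke's theorem to $(bz_1,\dots,b^kz_k)$, with $b$ large and sufficiently divisible. We get $z=\sum_{i=1}^\sigma[\omega_i]$ with rational $\omega_i\in[0,1)$.

To remove repetitions, use Prouhet's theorem to fix disjoint sets $I_1,\dots,I_\sigma$ of positive even integers, each of size $\sigma^k$, with the same power sums. The set $W=\bigcup_i(\omega_i+I_i)$ has $\sigma^{k+1}$ elements, all at least $2$ and more than $1$ apart. By the binomial formula $p(W)$ is a triangular, invertible, rational affine function of $z$. So $p(W)$ takes every rational value in some nonempty open set.

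For a large integer $\Lambda$ let
\[
X''=\bigcup_{w\in\Lambda W}\{w,\ w-1,\ 1-w/2\}.
\]
Each triple contributes $\frac{w-1}w\cdot\frac{w-2}{w-1}\cdot\frac w{w-2}=1$ to the product, so $\rho(X'')=1$. If $\Lambda$ exceeds a bound depending only on $S$, then $X''$ has $3\sigma^{k+1}$ elements and avoids $S\cup[-1,1]$. The vector $(\Lambda^{-j}p_j(X''))_j$ is a rational affine function of $p(W)$, and as $\Lambda\to\infty$ this function tends to the invertible map $\diag(2+(-1/2)^j)$. We can therefore fix $\Lambda$ so that $p(X'')$ takes every rational value in an open cube of side $5$. Let $O$ be the concentric open cube of side $1$.

The function $1-1/y$ maps $[-1,1]\setminus\{0,1\}$ bijectively onto $(-\infty,0)\cup[2,\infty)$. Every nonzero rational is a product of two rationals from this set in infinitely many ways. So there is a two-element set $X'\subset(\Q\cap[-1,1])\setminus S$ with $\rho(X')=\rho$. Since $p(X')\in[-2,2]^k$, we can choose $X''$ with $p(X'')=Y-p(X')$. Take $X=X'\cup X''$.
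\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\nu=\dim R^{k+1}$, $K=1+2\nu\ell$ and $m_0=K+M_0$. These depend only on $k$. Fix $m\ge m_0$. Our tree consists of $2\nu$ paths with $\ell$ edges each, joined at the root $s_0=0$.

Regard the other vertices as variables, and attach a variable $Y^e\in\Q^k$ to each edge. Define $\bar G_s\in R$ by $\bar G_{s_0}=1$ and $\bar G_{s'}/\bar G_s=\bar\tau(Y^e+[s])/\bar\tau(Y^e+[s'])$, and put $V_s=(1,s,\dots,s^k)\bar G_s$. At a leaf, $V_s$ is the function $V$ of the variables on its path. Split the leaves into two groups of $\nu$. By Lemma \ref{span}, the determinant of the vectors $V_s$ in each group is a nonzero polynomial.

We now make four choices, in this order. First, choose distinct nonzero rational values for the vertices other than the root, so that both determinants remain nonzero polynomials in the $Y^e$. This fixes $S$. For each edge, Lemma \ref{arith} with $M=m-K+2$ gives an open set $O_e$.

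Second, choose rational $Y^e\in p(S\setminus e)+O_e$ so that both determinants are nonzero.

Third, choose nonzero rationals $a_s$ such that
\begin{equation}\label{linear}
\sum_{s\in S}a_sV_s=(1+q_0,\ 1!\,q_1,\ \dots,\ k!\,q_k)\quad\text{in }R^{k+1}.
\end{equation}
To see that this is possible, put $a_s=1$ when $s$ is not a leaf. Each group of leaves gives a basis of $R^{k+1}$, so the coefficients in either group can be prescribed freely. Hence no leaf coefficient vanishes identically on the affine space of solutions, and a generic solution will do.

Fourth, use Lemma \ref{arith} to choose sets $X_e$ that satisfy (\ref{edge}) and $p(S_e)=Y^e$.

For the resulting tree pattern and for $w\le k$, the coefficient of $\e^w$ in $G_s$ is the part of $\bar G_s$ of weight $w$. By (\ref{linear}), the lift (\ref{lift}) is $\Gamma+\e^kQ\Gamma+O(\e^{k+1})$. Clearing denominators gives an integer pattern.
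\end{proof}

\section{Flows that cannot be discretized}

\begin{theorem}\label{obstruction}
Suppose that a real pattern $(S_1,\dots,S_l)$ discretizes the $k$-AGD flow in $\RP^m$. Then
\begin{enumerate}
\item[(i)] $m\ge2k-3$;
\item[(ii)] if $k\ge5$, then $|S_i|\ge k+1$ for every $i$.
\end{enumerate}
\end{theorem}

Let $\mathcal V$ be the space of $\R^n$-valued polynomials of degree at most $2n$. The proof uses the condition in Definition \ref{def} only at $x=0$, and only for a Zariski dense set of lifts $\Gamma\in\mathcal V$. So the theorem also rules out patterns that work only for generic curves. Since the $S_i$ are real, it also covers limits taken after a shift of $x$ by a multiple of $\e$.

\subsection{Two identities satisfied by all continuous limits}

Let $\ee_0,\dots,\ee_m$ be the standard basis of $\R^n$, and let $\R^m$ be the span of $\ee_1,\dots,\ee_m$. Define
\[
y_{\alpha,r}=\sum_{j=0}^r(-1)^j\binom{\alpha+j}{\alpha}g_{\alpha+j}.
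\]
For $0\le\alpha\le k-2$ let $A_\alpha$ be the endomorphism of $\R^m$ given by
\begin{equation}\label{A}
A_\alpha\ee_{m-r}=\begin{cases}y_{\alpha,r}\,\ee_{k-1-\alpha-r}&\text{if }\alpha+r\le k-2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $B_r$ be the square matrix, with rows and columns numbered $0,\dots,k-2$, whose column $\alpha$ lists the coordinates of $A_\alpha\ee_{m-r}$ along $\ee_{k-1},\dots,\ee_1$. It has $y_{\alpha,r}$ in position $(\alpha+r,\alpha)$ and zeros elsewhere.

\begin{proposition}\label{commute}
If a pattern discretizes the $k$-AGD flow, then the $A_\alpha$ commute. If moreover $k\ge5$ and $|S_i|\le k$ for some $i$, then
\begin{equation}\label{strassen}
B_1\adj(B_0)B_2=B_2\adj(B_0)B_1 .
\end{equation}
\end{proposition}

Equation (\ref{strassen}) is Strassen's equation for tensors of minimal border rank \cite{St}. We include its short derivation.

\begin{proof}
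\emph{Step 1: the limit can be differentiated.} Let $\pi$ be the affine chart that divides by the $\ee_0$ coordinate and projects to $\R^m$. For $\Gamma\in\mathcal V$ put
\[
\Phi_\e(\Gamma)=\e^{-k}\big(\pi(\gamma_\e(0))-\pi(\gamma(0))\big),\qquad \Phi(\Gamma)=d\pi_{\Gamma(0)}\big(Q_k\Gamma(0)\big).
\]
Both are rational functions of $(\e,\Gamma)$, and $\gamma_\e(0)$ is defined on a nonempty Zariski open set of pairs $(\e,\Gamma)$. A nonzero component of $\Phi_\e-c\,\Phi$ can be written as $\e^jF_1/F_2$, where $F_1,F_2$ are polynomials that do not vanish identically at $\e=0$. It tends to $0$ for a Zariski dense set of $\Gamma$, so $j\ge1$. Therefore, for $\Gamma$ outside a proper algebraic subset of $\mathcal V$, the point $\gamma_\e(0)$ is defined for small $\e\neq0$ and the differentials with respect to $\Gamma$ satisfy $d\Phi_\e\to c\,d\Phi$.

\emph{Step 2: the differential of an intersection.} Fix such a $\Gamma$ and a small $\e$. Let $\Pi_i\subset\R^n$ be the span of the $\Gamma(\e s)$, $s\in S_i$, and let $\mathbf p$ be the lift of $\gamma_\e(0)$ with $\ee_0$ coordinate $1$. Since $\bigcap\Pi_i=\R\mathbf p$, the natural map
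\[
J:\R^m\to\bigoplus_i\R^n/\Pi_i
\]
is injective. Both sides have dimension $m$, so it is an isomorphism.

For each $i$ write $\mathbf p=\sum_{s\in S_i}\mu_{i,s}\Gamma(\e s)$. Consider a variation $\dot\Gamma=v(x)\mathbf a$, where $\mathbf a\in\R^m$ and $v$ is a scalar polynomial with $v(0)=0$. Differentiation gives
\[
\dot{\mathbf p}\equiv\mu_i(v)\,\mathbf a\pmod{\Pi_i},\qquad \mu_i(v)=\sum_{s\in S_i}\mu_{i,s}v(\e s).
\]
As $\dot{\mathbf p}\in\R^m$, we conclude that
\begin{equation}\label{dPhi}
d\Phi_\e(v\mathbf a)=\e^{-k}J^{-1}\Big(\bigoplus_i\mu_i(v)\,\mathrm{Id}\Big)J\mathbf a .
\end{equation}

Number the sets so that $S_1$ is a smallest one, and put
\[
v_\alpha=\frac{x^{n+\alpha-|S_1|}}{(n+\alpha)!}\prod_{s\in S_1}(x-\e s),\qquad A^\e_\alpha\mathbf a=d\Phi_\e(v_\alpha\mathbf a).
\]
By (\ref{dPhi}) the $A_\alpha^\e$ are diagonal in a common basis, so they commute. Since $\mu_1(v_\alpha)=0$, they all vanish on $n-|S_1|$ vectors of this basis, which leaves $|S_1|-1$ others. So if $|S_1|\le k$ we can write
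\[
A^\e_\alpha\mathbf a=\sum_{j=1}^{k-1}z_{j\alpha}\,\lambda_j(\mathbf a)\,\mathbf b_j ,
\]
with linear forms $\lambda_j$ and vectors $\mathbf b_j$ that do not depend on $\alpha$. Form $B_r^\e$ from the $A^\e_\alpha$ as $B_r$ was formed from the $A_\alpha$. Then $B_r^\e=U\Delta_rZ$, where $\Delta_r=\diag(\lambda_j(\ee_{m-r}))$ and the square matrices $U$ and $Z=(z_{j\alpha})$ do not depend on $r$. Hence
\[
B_1^\e\adj(B_0^\e)B_2^\e=\det(U)\det(Z)\,U\Delta_1\adj(\Delta_0)\Delta_2Z ,
\]
which is symmetric in the indices $1$ and $2$.

Now let $\e\to0$. The identities we have found are homogeneous polynomial equations, so they pass to the operators
\begin{equation}\label{limitop}
\mathbf a\mapsto d\Phi\Big(\frac{x^{n+\alpha}}{(n+\alpha)!}\,\mathbf a\Big)
\end{equation}
at a generic $\Gamma$. By continuity they hold wherever $\Phi$ is regular. In particular they hold at $\Gamma^0=\sum_{j=0}^m\frac{x^j}{j!}\ee_j$, for which $L=D^n$.

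\emph{Step 3: the operators (\ref{limitop}) at $\Gamma^0$ are the $-A_\alpha$.} Let $\dot\Gamma=\frac{x^{n+\alpha}}{(n+\alpha)!}\ee_{m-r}$. Then $\dot L\Gamma^0=-D^n\dot\Gamma=-\frac{x^\alpha}{\alpha!}\ee_{m-r}$. By Taylor's formula $\ee_{m-r}=\sum_{j=0}^r\frac{(-x)^j}{j!}D^{m-r+j}\Gamma^0$. Since $\dot L$ has order at most $m$,
\[
\dot L=-\sum_{j=0}^r(-1)^j\binom{\alpha+j}{\alpha}\frac{x^{\alpha+j}}{(\alpha+j)!}\,D^{m-r+j}.
\]
By Lemma \ref{variation}, the variation of $L^{k/n}$, with coefficients evaluated at $x=0$, is $-y_{\alpha,r}D^{k-1-\alpha-r}$. Finally, $\dot\Gamma(0)=D^k\dot\Gamma(0)=0$, $D^j\Gamma^0(0)=\ee_j$, and $d\pi_{\ee_0}$ is the projection onto $\R^m$. Therefore $d\Phi(\dot\Gamma)=-A_\alpha\ee_{m-r}$.
\end{proof}

\subsection{Nonvanishing of the coefficients}

Since $k-1=m-d$, formula (\ref{A}) gives
\begin{equation}\label{C}
[A_\alpha,A_0]\,\ee_m=g_0C_\alpha\,\ee_{k-1-d-\alpha},\qquad C_\alpha=y_{\alpha,d}-\frac{g_\alpha}{g_0}\,y_{0,d+\alpha},
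\end{equation}
whenever $k\ge d+\alpha+2$. To control the numbers $C_\alpha$ and $g_b$ we express them through concave functions.

We have $g(\zeta)=\sum_{j\ge0}b_0(j)\zeta^j$, where $b_0(j)$ is $1$ for $j\equiv0$, $-1$ for $j\equiv-d \pmod n$, and $0$ otherwise. For $w\ge1$ let $b_w$ be the $n$-periodic function on $\Z$ with mean zero such that $b_w(j)-b_w(j-1)=b_{w-1}(j)$. The series $R_w=\sum_{j\ge0}b_w(j)\zeta^j$ is a rational function, regular at $\zeta=1$, and $R_{w-1}=(1-\zeta)R_w-b_w(-1)$. Iterating this relation, we get
\begin{equation}\label{gb}
g_{w-1}=(-1)^wb_w(-1),\qquad \sum_{b<w}g_b(\zeta-1)^b=g(\zeta)-(1-\zeta)^wR_w .
\end{equation}
The coefficient of $\zeta^\alpha$ in the last sum is $y_{\alpha,w-1-\alpha}$. So for $k,w\ge3$
\begin{gather*}
y_{0,w-1}=1-b_w(0),\qquad y_{1,w-2}=wb_w(0)-b_w(1),\\
y_{2,w-3}=-\tbinom w2b_w(0)+wb_w(1)-b_w(2).
\end{gather*}
With $\kappa=-g_2/g_0=d(k-d-3)/12$, this yields
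\begin{align}
2C_1&=d+(d+4)b_{d+2}(0)-2b_{d+2}(1),\label{C1}\\
C_2&=\kappa-\big(\tbinom{d+3}2+\kappa\big)b_{d+3}(0)+(d+3)b_{d+3}(1)-b_{d+3}(2).\label{C2}
\end{align}

Consider odd $n$-periodic functions on one of the lattices $\Z$ or $\frac12+\Z$. We extend them to $\R$ by linear interpolation, so they vanish at $0$ and $n/2$. On these functions the operator $f\mapsto 2f(x)-f(x+1)-f(x-1)$ is invertible. Call its inverse $\mathcal G$. If $f\ne0$ is nonnegative on $[0,n/2]$, then $\mathcal Gf$ is concave on that interval, and hence positive on $(0,n/2)$ and negative on $(n/2,n)$.

Let $\phi_0(x)=b_0(x-d/2)$ on $d/2+\Z$, and let $\psi_0(x)=\frac12-\frac xn$ at the points of $\frac12+\Z$ in $(0,n)$, extended periodically. Both are odd and nonnegative on $[0,n/2]$. Put $\phi_q=\mathcal G^q\phi_0$ and $\psi_q=\mathcal G^q\psi_0$. Induction on $q$ gives
\begin{equation}\label{spline}
\begin{split}
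b_{2q}(j)&=(-1)^q\phi_q(j+q+\tfrac d2),\\
b_{2q+1}(j)&=(-1)^q\big(\psi_q(j+q+\tfrac12)-\psi_q(j+q+d+\tfrac12)\big).
\end{split}
\end{equation}

\begin{lemma}\label{gnonzero}
If $k\le d+2$, then $g_0,\dots,g_{k-2}$ are all nonzero.
\end{lemma}

\begin{proof}
For $g_0,g_1,g_2$ this follows from (\ref{g}). For the others we use (\ref{gb}) and (\ref{spline}), with $q\ge2$. If $2q-1\le k-2$, then $g_{2q-1}=\pm\phi_q(q-1+d/2)$, and the argument lies in $(0,n/2)$. If $2q\le k-2$, then
\[
g_{2q}=\pm\big(\psi_q(q-\tfrac12)-\psi_q(q+d-\tfrac12)\big).
\]
The first argument lies in $(0,n/2)$. The second lies in $(n/2,n)$, because $n\le2d+2$. So the two values of $\psi_q$ have opposite signs.
\end{proof}

\begin{lemma}\label{Cnonzero}
If $k\ge d+3$, then either $C_1\neq0$, or $k\ge d+4$ and $C_2\ne0$.
\end{lemma}

\begin{proof}
For $d=1$, (\ref{g}) gives $C_1=\frac12(g_0+g_1-3g_2)=g_0(k-2)/8\ne0$. Assume $d\ge2$, and put $q=\lceil d/2\rceil+1$ and $\phi=\phi_q$. We first show that, at every lattice point $x$ with $2\le x<n/2$,
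\begin{equation}\label{ineq}
\phi(x+1)\le\frac{x+1}x\,\phi(x),\qquad \phi(x+2)\ge-3\phi(x),\qquad \phi(x)>1\ \text{ if }d\ge3 .
\end{equation}

The first inequality follows from concavity if $x+1\le n/2$, and from $\phi(x+1)\le0$ otherwise. The second is clear if $x+2\le n/2$. If not, $n/2-x$ is $\frac12$, $1$ or $\frac32$, and $-\phi(x+2)$ is $\phi(x-1)$, $\phi(x)$ or $\phi(x+1)$, respectively. By concavity each of these is at most $3\phi(x)$.

For the third, note that $k>d$, so on $[0,n/2]$
\[
\phi_1(x)=\min\Big(\frac kn\,x,\ \frac dn\Big(\frac n2-x\Big)\Big)\ge\frac d{2\pi}\sin\frac{2\pi x}n .
\]
The sine is an eigenfunction of $\mathcal G$ with eigenvalue $(2\sin\frac\pi n)^{-2}$, and it is at least $\sin\frac\pi n$ at the lattice points of $(0,n/2)$. If $d\ge3$ and $n\ge10$, then $q\ge3$ and
\[
\phi(x)\ge\frac d{4\pi}\Big(2\sin\frac\pi n\Big)^{3-2q}\ge\frac3{4\pi}\Big(2\sin\frac\pi{10}\Big)^{-3}=\frac{3(2+\sqrt5)}{4\pi}>1 .
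\]
Since $n\ge2d+3$, the only case left is $d=3$, $n=9$. There the values of $3\phi_1$, $3\phi_2$, $3\phi_3$ at $\frac12,\frac32,\frac52,\frac72$ are $(1,3,2,1)$, $(2,5,5,3)$ and $(4,10,11,7)$. This proves (\ref{ineq}). We now distinguish three cases.

\emph{$d$ even.} Let $x=d+1$, so that $3\le x<n/2$. By (\ref{C1}) and (\ref{spline}), $2C_1=d+(-1)^q\Sigma$, where
\[
\Sigma=(d+4)\phi(x)-2\phi(x+1)\ge(d+\tfrac43)\phi(x)>0 .
\]
If $d=2$, then $q=2$ and $C_1>0$. If $d\ge4$, then $\Sigma>d$, and again $C_1\neq0$.

\emph{$d$ odd and $k=d+3$.} Here $n/2=d+\frac32$. Since $b_{d+2}(j)=b_{d+3}(j)-b_{d+3}(j-1)$, we get $b_{d+2}(0)=b_{d+2}(1)=-(-1)^q\phi(d+\frac12)$. Thus $2C_1=d\pm(d+2)\phi(d+\frac12)\ne0$.

\emph{$d$ odd and $k\ge d+4$.} Let $x=d+\frac32$, so that $\frac92\le x<n/2$. We have $\kappa>0$. By (\ref{C2}), $C_2=\kappa-(-1)^q\Sigma$, where
\begin{align*}
\Sigma&=\big(\tbinom{d+3}2+\kappa\big)\phi(x)-(d+3)\phi(x+1)+\phi(x+2)\\
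&\ge\Big(\kappa+(d+3)\Big(\frac{d+2}2-\frac{11}9\Big)-3\Big)\phi(x)>\kappa .
\end{align*}
Hence $C_2\ne0$.
\end{proof}

\subsection{The answer to the conjecture}

\begin{proof}[Proof of Theorem \ref{obstruction}]
The inequality $m\le2k-4$ is equivalent to $k\ge d+3$. If it holds, Lemma \ref{Cnonzero} and (\ref{C}) show that $A_0$ fails to commute with $A_1$ or with $A_2$. This contradicts Proposition \ref{commute} and proves (i).

Now suppose that $k\ge5$ and that $|S_i|\le k$ for some $i$. By (i) we have $k\le d+2$, so $B_0=\diag(g_0,\dots,g_{k-2})$ is invertible by Lemma \ref{gnonzero}. Then (\ref{strassen}) says that $B_1B_0^{-1}B_2=B_2B_0^{-1}B_1$. Since $k\ge5$, these matrices have an entry in position $(3,0)$, and it gives $y_{2,1}y_{0,2}/g_2=y_{1,2}y_{0,1}/g_1$. On the other hand, by (\ref{g}),
\begin{align*}
g_2y_{1,2}y_{0,1}-g_1y_{2,1}y_{0,2}
&=g_2(g_1-2g_2+3g_3)(g_0-g_1)-g_1(g_2-3g_3)(g_0-g_1+g_2)\\
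&=(g_1-2g_0)g_2^2+3g_3(g_0g_2+g_0g_1-g_1^2)\\
&=-\frac{d+4}2\,g_0g_2^2-\frac{d(2d+k+3)}4\,g_0^2g_3 .
\end{align*}
This is negative, because $g_0$ and $g_3$ are positive. The contradiction proves (ii).
\end{proof}

\begin{theorem}\label{main}
Let $2\le k\le m$. The $k$-AGD flow in $\RP^m$ can be discretized by intersecting one $(k-1)$-dimensional subspace and $k-1$ hyperplanes if and only if $k\le3$, or $k=4$ and $m\ge5$. In these cases the pattern can be taken to be an integer one. In all other cases no real pattern of this type exists.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{low}. The case $k=m=4$ is excluded by Theorem \ref{obstruction}(i). A $(k-1)$-dimensional subspace is spanned by $k$ points, so every case with $k\ge5$ is excluded by Theorem \ref{obstruction}(ii).
\end{proof}

\end{document}
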